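\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The slab problem for closed surfaces of constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct immersed tori in Euclidean three-space with constant mean
curvature $H\neq0$ that lie in a slab of width less than $2/|H|$, which
answers a question of R. L\'opez. We also show that no closed surface with
this mean curvature lies in a slab of width $1.69/|H|$.
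\end{abstract}

\section{Introduction}

The slab problem has its origin in two theorems of J. L. Barbosa. A compact
surface of constant mean curvature $H\neq0$ that spans a circle is a
spherical cap if it lies in a ball of radius $1/|H|$, and also if it lies in
a solid cylinder of that radius; see
\cite[Theorems 5.3.1 and 5.3.5]{Lopez2013}. Both theorems hold for closed
surfaces, with the round sphere in place of the cap. A ball bounds three
coordinates and a cylinder bounds two. In his list of open problems,
R. L\'opez \cite[Section 3]{Lopez2025} asks whether bounding one is enough:

\begin{quote}
{\bf The Slab Problem.} \emph{Must a closed surface immersed in $\R^3$ with
constant mean curvature $H\neq0$, and contained in a closed slab of width
$2/|H|$, be a round sphere?}
\end{quote}

The answer is no.

\begin{quote}
{\bf Theorem A.} \emph{Let $H\neq0$. For every sufficiently large integer $n$
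there is a torus immersed in $\R^3$ with constant mean curvature $H$ and
contained in a slab of width
\[
 \frac1{|H|}\Bigl(2-\frac{c_0}{n}+o\Bigl(\frac1n\Bigr)\Bigr),
 \qquad c_0=\frac8{\sqrt3}-\frac{10}3\log(2+\sqrt3)=0.228\ldots
\]
In particular, there are such tori in slabs of width less than $2/|H|$.}
\end{quote}

No counterexample can have genus zero, by the theorem of H. Hopf, and none can
be embedded, by the theorem of A. D. Alexandrov; see \cite{Hopf} for both. Nor
can a counterexample be much thinner than the sphere.

\begin{quote}
{\bf Theorem B.} \emph{A slab that contains a closed immersed surface of
constant mean curvature $H\neq0$ has width at least $w_0/|H|$, where
$w_0=\frac{8\pi}{3\sqrt3}-\pi=1.695\ldots$}
\end{quote}

We do not determine the optimal width. L\'opez also asks the analogous
question for surfaces spanning a circle, and we do not settle it here.

H. C. Wente \cite{Wente} found the first constant mean curvature tori,
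starting from doubly periodic solutions of the sinh-Gordon equation and making
a rotation angle rational. U. Abresch \cite{Abresch} described those tori by
elliptic functions, and J. Spruck \cite{Spruck} studied the singular limit in
which their lobes become spheres. U. Pinkall and I. Sterling \cite{PS} and
A. I. Bobenko \cite{Bobenko} described all constant mean curvature tori by
algebraic data. N. Kapouleas \cite{Kapouleas} obtained closed examples of every
genus $g\geq3$ by joining spheres with small necks. We close up our surfaces
in Wente's way, and we solve the Gauss equation by a finite dimensional
reduction around solutions of the Liouville equation, a standard method; see
for instance \cite{BP}. Our balancing condition is the stationary lattice
equation of M. J. Ablowitz and J. F. Ladik \cite{AL}, whose relation with
moving polygons is due to A. Doliwa and P. M. Santini \cite{DS} and
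T. Hoffmann \cite{Hoffmann}. The proofs do not use the results of these papers.

All surfaces below are connected, and all immersions are smooth and
unbranched. We write $N$ for the unit normal of an immersion $X$, with
$\Delta_IX=2HN$ in the induced metric $I$, and we rescale so that $H=1$.

Here is the idea of the construction. We follow a closed polygon with $24$
edges of unit length. Its even vertices lie in a horizontal plane and are the
centers of unit spheres. Its odd vertices lie alternately above and below that
plane, and carry necks of size $\ep$. The surface does not close up after one
turn around a neck: it comes back rotated by $2\pi/n$ about a vertical axis,
where $n$ is comparable to $1/\ep$. Half-turn symmetries keep all the spheres
exactly at the same level. The width is therefore decided by the first order
deformation of two spheres, which is explicit. For our polygon both spheres
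are flattened.

Section \ref{sec:prelim} sets up the structure equations, the model solutions
and their linear theory. Section \ref{sec:gluing} joins the models into a
doubly periodic function, and Section \ref{sec:periods} solves the limit of
the period problem. Theorems A and B are proved in Sections \ref{sec:A} and
\ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

We write $\zeta=t+i\theta\in\C$ and $\Delta=\partial_t^2+\partial_\theta^2$,
and we let $\mathcal C=\C/2\pi i\Z$, with the measure $dt\,d\theta$. A
function is \emph{even} if it is invariant under $\zeta\mapsto-\zeta$. The
standard basis of $\R^3$ is $e_1,e_2,e_3$.

\subsection{The structure equations}
Let $\ep>0$ and $\lambda\in\R$, and let $u:\C\to\R$ solve
\begin{equation}\label{eq:gauss}
 \Delta u+e^{2u}-e^{2u^*}=0,\qquad u^*:=\log\ep-u .
\end{equation}
The forms $I=e^{2u}|d\zeta|^2$ and $II=I-\ep\Re(e^{i\lambda}d\zeta^2)$ satisfy
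the Gauss and Codazzi equations. By Bonnet's theorem they are the fundamental
forms of an immersion $X:\C\to\R^3$ with $H=1$, unique up to a direct rigid
motion. Put $E_1=e^{-u}X_t$, $E_2=e^{-u}X_\theta$ and $N=E_1\times E_2$.
Define the parallel surface $W$ and a second tangent frame by
\[
 W=X+N,\qquad E_1^*-iE_2^*=e^{i\lambda}(E_1+iE_2).
\]
The structure equations are
\begin{equation}\label{eq:structure}
\begin{gathered}
 dX=e^{u}(E_1\,dt+E_2\,d\theta),\qquad
 dW=e^{u^*}(E_1^*\,dt+E_2^*\,d\theta),\\
 \langle dE_1,E_2\rangle=u_t\,d\theta-u_\theta\,dt .
\end{gathered}
\end{equation}
They are invariant under the exchange of $(X,u,E_1,E_2,N)$ with
$(W,u^*,E_1^*,E_2^*,-N)$. The first two can also be written as
\begin{equation}\label{eq:dual}
 dX=\ep\Re\bigl(e^{i\lambda}e^{-u^*}(E_1^*+iE_2^*)\,d\zeta\bigr),\qquad
 dW=\ep\Re\bigl(e^{i\lambda}e^{-u}(E_1+iE_2)\,d\zeta\bigr).
\end{equation}
We always take
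\begin{equation}\label{eq:initial}
 X(0)=0,\qquad (E_1^*,E_2^*,-N)(0)=(e_1,e_2,e_3).
\end{equation}
Along a given path, \eqref{eq:structure} is a linear ordinary differential
equation for a point and an orthonormal frame. It can be integrated along that
path for any $u$ of class $C^1$, whether or not $u$ solves \eqref{eq:gauss}.

\subsection{The bubbles}
For $a>0$ put $A=\sqrt{1+a^2}$, $f=A\cosh t+a\cos\theta$, and
\begin{gather*}
 U_a=-\log f,\qquad
 Y_a=\frac1f\bigl(\sinh t,\ \sin\theta,\ -a\cosh t-A\cos\theta\bigr),\\
 G_a=\bigl(A\zeta+a\sinh\zeta,\ i(a\zeta+A\sinh\zeta),\ \cosh\zeta-1\bigr).
\end{gather*}
Direct computation gives $\Delta U_a+e^{2U_a}=0$, $|Y_a|=1$, and
\begin{gather}
 f^2(\partial_t+i\partial_\theta)Y_a=G_a',\label{eq:G}\\
 \cosh t=f\,\bigl(A+a\langle Y_a,e_3\rangle\bigr),\qquad
 \cos\theta=-f\,\bigl(a+A\langle Y_a,e_3\rangle\bigr).\label{eq:inverse}
\end{gather}
The vector $G_a'$ is isotropic and $|G_a'|^2=2f^2$. Hence $Y_a$ is an isometry
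of $(\mathcal C,e^{2U_a}|d\zeta|^2)$ onto the unit sphere minus the two points
$(\pm1,0,-a)/A$. Its frame $(E_1,E_2,N)$ at $\zeta=0$ is $(e_1,e_2,e_3)$. It
maps each half of the line $\theta=0$ onto a great circle arc whose length has
cosine $a/A$ and sine $1/A$. As $t\to\pm\infty$,
\begin{align}
 U_a&=-|t|+\log\frac2A-\frac{2a}Ae^{-|t|}\cos\theta+O(e^{-2|t|}),
 \label{eq:Uexp}\\
 Y_a&=\frac{(\pm1,0,-a)}A
 +\frac{2e^{-|t|}}{A^2}\bigl(\mp a\cos\theta,\ A\sin\theta,\ -\cos\theta\bigr)
 +O(e^{-2|t|}),\label{eq:Yexp}
\end{align}
and these expansions may be differentiated.

\subsection{The linearized equation}
Let $L_a=\Delta+2e^{2U_a}$, so that $L_aY_a=0$. Fix a smooth nondecreasing
function $\eta$ with $\eta(t)+\eta(-t)=1$ and $\eta(t)=1$ for $t\geq1$. Let
$\mathcal E$ be the Banach space of $C^1$ functions
$v=v^+\eta(t)+v^-\eta(-t)+\tilde v$ on $\mathcal C$, with $v^\pm\in\R$, for
which
\[
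 \|v\|=|v^+|+|v^-|+\sup e^{|t|/2}\bigl(|\tilde v|+|\nabla\tilde v|\bigr)<\infty .
\]
Let $\mathcal F$ be the Banach space of continuous functions $g$ on
$\mathcal C$ with $\|g\|=\sup e^{3|t|/4}|g|<\infty$.

\begin{lemma}\label{lem:linear}
For each $g\in\mathcal F$ there is a unique $v=K_ag\in\mathcal E$ with
\[
 L_av=g-\frac3{4\pi}e^{2U_a}\Bigl\langle\int_{\mathcal C}gY_a,\,Y_a\Bigr\rangle,
 \qquad\int_{\mathcal C}e^{2U_a}vY_a=0 .
\]
If $g$ is even, so is $v$. The map $(a,g)\mapsto K_ag$ is continuous, and its
image is relatively compact when $a$ ranges over a compact set and $g$ over a
bounded set.
\end{lemma}

\begin{proof}
Divide the equation by $e^{2U_a}$ and transfer it to $\Sf^2$ by $Y_a$. The
operator becomes $\Delta_{\Sf^2}+2$, and the right-hand side is orthogonal to
its kernel, which consists of the linear functions. The distance $r$ to the
nearer puncture is comparable to $e^{-|t|}$, so the right-hand side is
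$O(r^{-5/4})$ and belongs to $L^{3/2}$. There is thus a unique solution in
$W^{2,3/2}(\Sf^2)\subset C^{0,2/3}(\Sf^2)$ orthogonal to the kernel.

If $v^\pm$ are its values at the punctures, then $v-v^\pm=O(e^{-2|t|/3})$ at
the corresponding end of $\mathcal C$. Interior estimates give the same bound
in $C^{1,1/2}$ on bands of unit length. The bounds are locally uniform in $a$,
and $2/3>1/2$, so existence and compactness follow. A bounded solution of
$L_av=0$ extends across the punctures, which gives uniqueness in $\mathcal E$.
Uniqueness implies the statement on parity and, together with compactness, the
continuity.
\end{proof}

\section{The gluing lemma}\label{sec:gluing}

We place a sequence of bubbles along $\mathcal C$, at points $p_j$, $j\in\Z$.
Near $p_j$ the function $u$ will be close to a bubble if $j$ is even, and then
$X$ is close to a sphere. If $j$ is odd, $u^*$ will be close to a bubble, and
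then $X$ is a small neck. We impose point symmetries at $p_0$ and $p_2$, so
that only three bubbles are independent.

The parameters are
\[
 z_0=a_0e^{i\alpha_0},\quad z_2=a_2e^{i\alpha_2}\in\C\setminus\{0\},\qquad
 b=a_1>0,\qquad\sigma_0,\sigma_2\in\R .
\]
They range over a small closed ball, on which the arguments $\alpha_j$ are
chosen continuously. We write $A_j=\sqrt{1+a_j^2}$. The remaining unknown is
$v=(v_0,v_1,v_2)$, in the set
\[
 \mathcal V_M=\{v\in\mathcal E^3:\ \|v_j\|\leq M,\ v_0\text{ and }v_2
 \text{ are even}\}.
\]
For fixed $M$, all estimates and limits as $\ep\to0$ will be uniform in the
parameters and in $v$.

Let $(\sigma_j^-,\sigma_j^+)$ be $(\sigma_0,\sigma_0)$, $(\sigma_0,\sigma_2)$
and $(\sigma_2,\sigma_2)$ for $j=0,1,2$ respectively, and set
\[
 S_j=\sigma_j^+\,t\,\eta(t)-\sigma_j^-\,t\,\eta(-t),\qquad
 u_j=U_{a_j}+\ep(S_j+v_j).
\]
As $t\to\pm\infty$, the function $u_j$ has the affine asymptote
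\[
 \ell_j^\pm(t)=\mp(1-\ep\sigma_j^\pm)\,t+\log(2/A_j)+\ep v_j^\pm .
\]
Define $p_j=t_j+i\theta_j$ for $j=0,1,2$ by $p_1=0$, $\theta_0=-\alpha_0$,
$\theta_2=\alpha_2$, and
\begin{equation}\label{eq:match}
 \ell_j^+(t-t_j)+\ell_{j+1}^-(t-t_{j+1})=\log\ep
\end{equation}
for $j=0,1$. The left-hand side does not depend on $t$, because
$\sigma_j^+=\sigma_{j+1}^-$. So \eqref{eq:match} determines $t_0<0<t_2$, and
\begin{equation}\label{eq:length}
 e^{t_j-t_{j+1}}=\frac\ep4A_jA_{j+1}\,(1+o(1)).
\end{equation}
Extend the data to all $j\in\Z$ by
\[
 p_{2m-j}=2p_m-p_j,\qquad u_{2m-j}(\zeta)=u_j(-\zeta),\qquad a_{2m-j}=a_j,
 \qquad m=0,2 .
\]
Then \eqref{eq:match} and \eqref{eq:length} hold for every $j$.

\begin{lemma}\label{lem:gluing}
For small $\ep$ there are a function $u\in C^1(\mathcal C)$ and functions
$g_0,g_1,g_2\in\mathcal F$ with the following properties. They depend
continuously on the parameters and on $v\in\mathcal V_M$, in $C^1_{\rm loc}$
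and in $\mathcal F$ respectively.
\begin{enumerate}[\rm(i)]
\item For $j=0,2$ we have $u(2p_j-\zeta)=u(\zeta)$, and $g_j$ is even. If
$L_{a_j}v_j=g_j$ for $j=0,1,2$, then $u$ is a smooth solution of
\eqref{eq:gauss}.
\item On the band $\frac12(t_{j-1}+t_j)\leq t\leq\frac12(t_j+t_{j+1})$, the
function $u$ if $j$ is even, or $u^*$ if $j$ is odd, differs from
$U_{a_j}(\,\cdot-p_j)$ by $O(\sqrt\ep)$ in $C^1$.
\item As $\ep\to0$, each $g_j$ converges in $\mathcal F$ to a function $g_j^0$
that depends only on the parameters. Moreover,
\begin{align*}
 \int_{\mathcal C}g_j^0\,Y_{a_j}
 &=\frac{4\pi}{a_jA_j}\bigl(0,\ 0,\ b\Re z_j+\sigma_j|z_j|^2\bigr),
 \qquad j=0,2,\\
 \int_{\mathcal C}g_1^0\,Y_{b}
 &=\frac{2\pi}{A_1}\bigl(b\Re(z_2-z_0)-\sigma_2+\sigma_0,\ \
 A_1\Im(z_0-z_2),\ \ \Re(z_0+z_2)+b(\sigma_0+\sigma_2)\bigr).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
 r_j^\pm=(u_j-\ell_j^\pm)(\,\cdot-p_j),\qquad
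 h_j=\sum_{m>j}(-1)^{m-j}r_m^-+\sum_{m<j}(-1)^{m-j}r_m^+ .
\]
By \eqref{eq:Uexp} and the definition of $\mathcal E$,
\begin{equation}\label{eq:tail}
 u_j-\ell_j^\pm=-\frac{2a_j}{A_j}e^{\mp t}\cos\theta
 +O\bigl(e^{\mp2t}+\ep e^{\mp t/2}\bigr)\qquad\text{for }\pm t\geq-1,
\end{equation}
together with first derivatives. So the series converge in $C^1_{\rm loc}$.
Let $\hat u_j=u_j(\,\cdot-p_j)+h_j$. Since $h_j+h_{j+1}=-r_j^+-r_{j+1}^-$,
equation \eqref{eq:match} gives $\hat u_j+\hat u_{j+1}=\log\ep$. We define
$u=\hat u_0$. Then $\hat u_j=u$ for even $j$, and $\hat u_j=u^*$ for odd $j$.
The symmetries of $u$ are read off from $u=\hat u_0=\hat u_2$.

Let $\chi_j=\eta(t-t_{j-1})-\eta(t-t_{j+1})$. These functions add up to one
over the even $j$, and also over the odd $j$. As
$\Delta u=\sum_j(-1)^j\Delta u_j(\,\cdot-p_j)$, equation \eqref{eq:gauss}
holds weakly, and hence classically, provided that
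\begin{equation}\label{eq:system}
 \Delta u_j(\,\cdot-p_j)+\chi_je^{2\hat u_j}=0\qquad\text{for all }j .
\end{equation}
By symmetry it is enough to require this for $j=0,1,2$.

For the rest of the proof fix one of these $j$, and move the origin of $\zeta$
to $p_j$. With $\varphi=S_j+v_j$, equation \eqref{eq:system} is
$L_{a_j}v_j=g_j$, where
\begin{equation}\label{eq:g}
 g_j:=\ep^{-1}e^{2U_{a_j}}
 \bigl[1+2\ep\varphi-\chi_je^{2\ep\varphi+2h_j}\bigr]-L_{a_j}S_j .
\end{equation}
This proves (i), and the continuity is clear from the formulas.

By \eqref{eq:length} and \eqref{eq:tail},
\begin{equation}\label{eq:h}
 |h_j|+|\nabla h_j|\leq C\ep e^{|t|}\leq C'
 \qquad\text{on the support of }\chi_j .
\end{equation}
Since $|\varphi|+|\nabla\varphi|\leq C(1+|t|)$, this gives (ii). The same two
formulas show that, locally uniformly,
\[
 \frac{h_j}\ep\longrightarrow h^0:=\frac{A_j}2\sum_\pm e^{\pm t}
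 \Re\bigl(\overline{\psi_\pm}\,e^{i\theta}\bigr),\qquad
 \psi_\pm=a_{j\pm1}e^{i(\theta_{j\pm1}-\theta_j)} .
\]
The bracket in \eqref{eq:g} is $O(\ep e^{|t|})$ on all of $\mathcal C$. Where
$\chi_j=1$, this follows from \eqref{eq:h} and Taylor's formula. Elsewhere
$\ep e^{|t|}$ is bounded below and the bracket is $O(1+\ep|t|)$. Hence
$|g_j|\leq Ce^{-|t|}$. The locally uniform limit
\[
 g_j\longrightarrow g_j^0:=-2e^{2U_{a_j}}h^0-L_{a_j}S_j=-L_{a_j}(h^0+S_j)
\]
therefore holds in $\mathcal F$.

Finally, apply Green's formula to $h^0+S_j$ and $Y_{a_j}$ on
$\{|t|\leq\tau\}$, and let $\tau\to\infty$. By \eqref{eq:Yexp}, the three
components of $\int g_j^0\,Y_{a_j}$ are $2\pi/A_j$ times
\begin{equation}\label{eq:moments}
 a_j\Re(\psi_+-\psi_-)-\sigma_j^++\sigma_j^-,\quad
 -A_j\Im(\psi_++\psi_-),\quad
 \Re(\psi_++\psi_-)+a_j(\sigma_j^++\sigma_j^-).
\end{equation}
For $j=0,2$ we have $\psi_\pm=be^{\pm i\alpha_j}$. For $j=1$ we have
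$\psi_+=z_2$ and $\psi_-=\overline{z_0}$. This gives (iii).
\end{proof}

\begin{remark}
The vanishing of \eqref{eq:moments} says that
$\Omega=a_j\Re\psi_\pm-\sigma_j^\pm$ depends neither on $j$ nor on the sign,
and that $q_j=a_je^{i\theta_j}$ solves
$(1+|q_j|^2)(q_{j+1}+q_{j-1})=2\Omega q_j$. This is the stationary
Ablowitz--Ladik equation.
\end{remark}

\section{The period problem}\label{sec:periods}

When $u$ solves \eqref{eq:gauss}, its symmetries at $p_0$ and $p_2$ become
half-turns of the surface about two normal lines. We want these lines to meet
at the angle $\pi/6$. We also want the period $2\pi i$ of $u$ to act as a
rotation of order $n$. We now write these conditions so that they make sense
for every $u$ given by Lemma \ref{lem:gluing}.

Add $\lambda\in(0,\pi/2)$ and $\kappa>0$ to the parameters, and put
$\ep=\kappa/n$. For $j=0,2$ integrate \eqref{eq:structure} and
\eqref{eq:initial} along the polygonal path with vertices
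\[
 0,\qquad t_j/2,\qquad t_j/2+i\theta_j,\qquad p_j,
\]
and let $P_j$ and $N_j$ be the final values of $W$ and $N$. Integrate also
along the segment from $0$ to $2\pi i$, and let $\ep V$ be the final value of
$X$. Write
\[
 c=\frac1{A_1},\qquad s=\frac b{A_1},\qquad\vartheta_j=\lambda+\alpha_j .
\]

\begin{lemma}\label{lem:limits}
As $\ep\to0$ we have $V\to-2\pi(A_1\sin\lambda,\ b\cos\lambda,\ 0)$. With the
upper signs for $j=2$ and the lower signs for $j=0$, we also have
\begin{gather}
 P_j\to(\pm c,0,-s),\qquad
 A_jN_j\to\bigl(\pm(a_jc-s\cos\vartheta_j),\ \pm\sin\vartheta_j,\
 -c\,(a_jb+\cos\vartheta_j)\bigr),\label{eq:PN}\\
 \langle E_1(p_j),e_3\rangle\to\pm\frac{a_jc\cos\vartheta_j-s}{A_j},\qquad
 \langle E_2(p_j),e_3\rangle\to\mp c\sin\vartheta_j .\label{eq:E}
\end{gather}
If $u$ solves \eqref{eq:gauss}, then, in the basis $(E_1,E_2,N)(p_j)$ and
locally uniformly in $\zeta\in\C$,
\begin{equation}\label{eq:local}
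 -N(p_j+\zeta)\to Y_{a_j}(\zeta),\qquad
 \frac{W(p_j+\zeta)-P_j}\ep\to\Re\bigl(e^{i\lambda}G_{a_j}(\zeta)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On a band of even index we have $e^{u^*}=O(\sqrt\ep)$, by Lemma
\ref{lem:gluing}(ii). So the coefficients of \eqref{eq:structure} differ by
$O(\sqrt\ep)$ from those of the model in which $W$ is constant and $X-W$ is a
rotated copy of $Y_{a_j}(\,\cdot-p_j)$. On a band of odd index the same holds
with $X$ and $W$ exchanged. The frames are orthonormal and our paths have
length $O(|\log\ep|)$, so the solutions differ by $o(1)$ from those of the
models. Together with \eqref{eq:dual} and \eqref{eq:G}, this gives
\eqref{eq:local}. In the same way it gives
$V\to\Re(e^{i\lambda}G_b(2\pi i))$, which is the stated vector.

We follow the path to $p_2$ in the limit. On its first side $X=0$ and $W=Y_b$,
so at the end of that side
\[
 W=N=(c,0,-s),\qquad E_1^*=(s,0,c),\qquad E_2^*=e_2 .
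\]
On the second side $X$ and $W$ are constant and $u_t=1$, so $E_1+iE_2$ is
multiplied by $e^{-i\alpha_2}$. It ends at $e^{-i\vartheta_2}((s,0,c)-ie_2)$,
that is,
\[
 E_1=\cos\vartheta_2\,(s,0,c)-\sin\vartheta_2\,e_2,\qquad
 E_2=-\sin\vartheta_2\,(s,0,c)-\cos\vartheta_2\,e_2 .
\]
On the third side $W$ and $E_2$ are constant, and $X$ describes a great circle
arc. This replaces $N$ by $(a_2N-E_1)/A_2$ and $E_1$ by $(N+a_2E_1)/A_2$. We
obtain \eqref{eq:PN} and \eqref{eq:E} for $j=2$.

For $j=0$ apply the same computation to $u(-\zeta)$. This substitution
reverses $E_1$ and $E_2$, and the half-turn about $e_3$ restores
\eqref{eq:initial}.
\end{proof}

Let $k$ be the unit vector in the direction of $V\times(P_2-P_0)$. By Lemma
\ref{lem:limits}, $k\to e_3$. When $N_0$ and $N_2$ are not parallel, let
$\rho$ be the distance from the origin to the line that meets both $P_0+\R N_0$
and $P_2+\R N_2$ orthogonally. The period conditions are
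\begin{equation}\label{eq:periods}
 \langle N_0,k\rangle=\langle N_2,k\rangle=0,\qquad
 \langle N_0,N_2\rangle+\frac{\sqrt3}2=0,\qquad
 \kappa|V|-2n\rho\sin\frac\pi n=0 .
\end{equation}
To them we add the balancing conditions
\begin{equation}\label{eq:balance}
 \int_{\mathcal C}g_jY_{a_j}=0,\qquad j=0,1,2 .
\end{equation}
For $j=0,2$ the first two components vanish by parity, so \eqref{eq:balance}
consists of five equations. Altogether we have nine real equations
$\Phi_n(\xi,v)=0$ in the nine real parameters
$\xi=(z_0,z_2,b,\sigma_0,\sigma_2,\lambda,\kappa)$. Near any point where the
limits of $N_0$ and $N_2$ are not parallel and the limit of $\rho$ is
positive, Lemmas \ref{lem:gluing} and \ref{lem:limits} show that $\Phi_n$
converges uniformly to a smooth map $\Phi(\xi)$.

\begin{lemma}\label{lem:zero}
The map $\Phi$ has a zero $\xi_*$ with invertible differential, given by
\begin{gather*}
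 z_0=-\frac{3+i}{\sqrt{10}},\qquad z_2=-\frac{1+i}{\sqrt{10}},\qquad
 b=\frac1{\sqrt2},\\
 \sigma_0=\frac3{\sqrt{20}},\qquad\sigma_2=\frac5{\sqrt{20}},\qquad
 e^{i\lambda}=\frac{2+i}{\sqrt5},\qquad\kappa=\sqrt{\frac{20}3}.
\end{gather*}
\end{lemma}

\begin{proof}
We solve $\Phi=0$ near $\xi_*$ by elimination. Each step either multiplies the
equations by an invertible matrix of smooth functions, or solves for some
unknowns with nonzero Jacobian. Such steps preserve the corank of the
differential.

Write $z_j=x_j+iy_j$. By Lemma \ref{lem:gluing}(iii), three of the balancing
conditions give $\sigma_j=-bx_j/|z_j|^2$ for $j=0,2$ and $y_0=y_2=:y$. The
other two are
\begin{equation}\label{eq:two}
 \sigma_2-\sigma_0=b(x_2-x_0),\qquad b(\sigma_2+\sigma_0)=-(x_2+x_0).
\end{equation}
By \eqref{eq:PN}, the conditions $\langle N_j,k\rangle=0$ become
\begin{equation}\label{eq:horizontal}
 \Re(e^{i\lambda}z_j)+b|z_j|^2=0,\qquad j=0,2 .
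\end{equation}
Since $x_0\neq x_2$, they are equivalent to
\[
 x_0+x_2=-\frac{\cos\lambda}b,\qquad x_0x_2=y^2-\frac{y\sin\lambda}b .
\]
It follows that $|z_0z_2|^2=y^2/b^2$, and hence that
\[
 \sigma_2\pm\sigma_0=-\frac{b^3}{y^2}(x_2\pm x_0)(y^2\pm x_0x_2).
\]
As $y$ and $x_2\pm x_0$ do not vanish, \eqref{eq:two} becomes
\[
 b^2(x_0x_2-y^2)=y^2,\qquad b^4(x_0x_2+y^2)=y^2 .
\]
The first equation gives $y=-b\sin\lambda$. The second then reads
$2b^4+b^2=1$, which has the simple root $b=1/\sqrt2$. With
$D=\sqrt{1-4\sin^2\lambda}$ we arrive at
\[
 z_0=-\frac{e^{i\lambda}+D}{\sqrt2},\qquad
 z_2=-\frac{e^{i\lambda}-D}{\sqrt2},\qquad
 c=\sqrt{\frac23},\qquad s=\frac1{\sqrt3}.
\]

It remains to find $\lambda$ and $\kappa$. By \eqref{eq:PN} and
\eqref{eq:horizontal}, the limit of $a_jA_jN_j$ is
$\pm(|z_j|^2/c,\ \Im(e^{i\lambda}z_j),\ 0)$. For
$z=-(e^{i\lambda}\pm D)/\sqrt2$ one has
\[
 3|z|^2=(2\cos\lambda\pm D)(\cos\lambda\pm D),\qquad
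 \sqrt2\,\Im(e^{i\lambda}z)=-(2\cos\lambda\pm D)\sin\lambda .
\]
So in the limit $-N_0$ and $N_2$ are positive multiples of
$(\cos\lambda+D,-\sqrt3\sin\lambda,0)$ and
$(\cos\lambda-D,-\sqrt3\sin\lambda,0)$ respectively. This gives
$\langle N_0,N_2\rangle=-\sqrt3\tan\lambda$, and the angle condition has the
simple solution $\tan\lambda=1/2$. For this value,
\[
 N_0=\tfrac12(-\sqrt3,1,0),\qquad N_2=\tfrac12(1,-\sqrt3,0),\qquad
 V=-\frac{2\pi}{\sqrt{10}}(\sqrt3,2,0).
\]
The two lines meet at $(2c,-\sqrt3c,-s)$, so $\rho=\sqrt{14/3}$. The last
equation, $\kappa|V|=2\pi\rho$, has the simple solution $\kappa=\sqrt{20/3}$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We first solve all the equations at once. Let $J$ be the differential of $\Phi$
at $\xi_*$. Choose a closed ball $B$ centered at $\xi_*$, so small that
\begin{equation}\label{eq:newton}
 |\xi-\xi_*-J^{-1}\Phi(\xi)|\leq\tfrac12|\xi-\xi_*|\qquad\text{on }B .
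\end{equation}
The functions $g_j^0$ do not depend on $M$. So we can choose $M$ such that
$\|K_{a_j}g\|\leq M$ whenever $\xi\in B$ and $\|g-g_j^0\|\leq1$. For large $n$
the map
\[
 (\xi,v)\longmapsto
 \bigl(\xi-J^{-1}\Phi_n(\xi,v),\ K_{a_0}g_0,\ K_{a_1}g_1,\ K_{a_2}g_2\bigr)
\]
then sends the closed convex set $B\times\mathcal V_M$ into itself. By Lemmas
\ref{lem:linear} and \ref{lem:gluing} it is continuous and has relatively
compact image. Schauder's theorem provides a fixed point.

At the fixed point $\Phi_n=0$, so \eqref{eq:periods} and \eqref{eq:balance}
hold. By \eqref{eq:balance} and Lemma \ref{lem:linear} we have
$L_{a_j}v_j=g_j$. Hence $u$ solves \eqref{eq:gauss} and defines an immersion
$X:\C\to\R^3$ with $H=1$. By \eqref{eq:newton}, the parameters tend to $\xi_*$
as $n\to\infty$.

Next we show that $X$ closes up. The maps $\zeta\mapsto2p_j-\zeta$, $j=0,2$,
and $\zeta\mapsto\zeta+2\pi i$ preserve $I$, $II$ and the orientation. They
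therefore induce direct rigid motions $R_0$, $R_2$ and $T$ of $\R^3$. The
motion $R_j$ fixes $X(p_j)$ and reverses the tangent vectors there, so it is
the half-turn about $P_j+\R N_j$. The vector $k$ is orthogonal to $P_2-P_0$. By
\eqref{eq:periods}, the two lines lie in a plane $\Pi$ orthogonal to $k$ and
meet at the angle $\pi/6$. Thus $R_2R_0$ is a rotation by $\pm\pi/3$ about an
axis parallel to $k$, at distance $\rho$ from the origin.

Translations of $\C$ commute, so $T$ commutes with $R_2R_0$. Hence $T$ is a
screw motion about the same axis. Since $T(0)=\ep V$ is orthogonal to $k$, it
is a rotation. Since $|\ep V|=2\rho\sin(\pi/n)$, its angle is $\pm2\pi/n$.
Consequently $X$ descends to an immersion of the torus
\[
 \C\big/\bigl(2\pi in\,\Z+12(p_2-p_0)\,\Z\bigr).
\]

Finally we estimate the signed distance to $\Pi$,
\[
 Z=\langle X-P_0,k\rangle=\langle X-P_2,k\rangle .
\]
It has period $2\pi i$, and $Z(2p_j-\zeta)=-Z(\zeta)$ for $j=0,2$. So
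$\max|Z|$ is attained in the rectangle $t_0\leq t\leq t_2$, $|\theta|\leq\pi$.
By \eqref{eq:local}, $\max|Z|\geq1-o(1)$.

In this rectangle Lemma \ref{lem:gluing}(ii) gives
$e^u\leq C(e^{t_0-t}+e^{t-t_2})$. Hence $|X|\leq Ce^{-\tau}$ on the part where
$t_0+\tau\leq t\leq t_2-\tau$, and there $|Z|\leq1/\sqrt3+Ce^{-\tau}+o(1)$.
Fix a large $\tau$. Using the symmetries, we conclude that
$\max|Z|=Z(p_j+\zeta_n)$ with $j\in\{0,2\}$ and $\zeta_n$ bounded. It suffices
to consider subsequences along which $j$ is fixed and $\zeta_n$ converges to
some $\zeta=t+i\theta$.

At the maximum $N=\pm k$. We have
$Z=\langle W-P_j,k\rangle-\langle N,k\rangle$, and the first term is $O(\ep)$,
so $N=-k$. Let $(k_1,k_2,0)$ be the limit of the coordinates of $k$ in the
basis $(E_1,E_2,N)(p_j)$, and write $a=a_j$, $A=A_j$ for the values at
$\xi_*$. Then \eqref{eq:local} gives $Y_a(\zeta)=(k_1,k_2,0)$ and
\begin{equation}\label{eq:height}
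 \max|Z|=1+\ep\Re\Bigl(e^{i\lambda}\bigl[(Ak_1+iak_2)\,\zeta
 +(ak_1+iAk_2)\sinh\zeta\bigr]\Bigr)+o(\ep).
\end{equation}
Reversing $(k_1,k_2)$ reverses $\zeta$ and does not change \eqref{eq:height}.
By \eqref{eq:horizontal} we have $\cos\vartheta_j=-ab$, so by \eqref{eq:E} we
may take
\[
 k_1=-sA,\qquad k_2=-c\sin\vartheta_j .
\]
From $Y_a(\zeta)=(k_1,k_2,0)$ and \eqref{eq:inverse},
\[
 \sinh t=fk_1,\qquad\cosh t=fA,\qquad\sin\theta=fk_2,\qquad\cos\theta=-fa .
\]
Therefore $t=-\artanh s$ and $\sinh\zeta=f^2(-ak_1+iAk_2)$. Since
$k_1^2+k_2^2=1$,
\[
 (ak_1+iAk_2)\sinh\zeta=-f^2(A^2-k_1^2)=-1 .
\]
The values in Lemma \ref{lem:zero} give
\[
 Ak_1+iak_2=-sA^2-ic\,\Im(e^{i\lambda}z_j)=-\frac{m_js}{\sqrt5}\,e^{-i\lambda},
 \qquad m_0=5,\quad m_2=3 .
\]
The coefficient of $\ep$ in \eqref{eq:height} is thus
$(m_j\,s\artanh s-2)/\sqrt5$, where
\[
 s\artanh s=\frac{\log(2+\sqrt3)}{2\sqrt3}
 =\sum_{m\geq1}\frac{3^{-m}}{2m-1}<\frac13+\frac1{18}<\frac25 .
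\]
It is negative for both values of $j$, and larger for $j=0$. As
$n\ep\to\sqrt{20/3}$, we obtain
\[
 2\max|Z|\leq2-\frac4{\sqrt3}\,\frac{2-5s\artanh s}n+o\Bigl(\frac1n\Bigr)
 =2-\frac{c_0}n+o\Bigl(\frac1n\Bigr).
\]
This proves Theorem A. \qed

\section{Proof of Theorem B}\label{sec:B}

Let $X:\Sigma\to\R^3$ be a closed immersed surface with $H=1$, and put
$x_3=\langle X,e_3\rangle$ and $\nu=\langle N,e_3\rangle$. Integrating
$\Delta_I|X|^2$ and $\Delta_Ix_3^2$ gives the classical formulas
\[
 \int_\Sigma\bigl(1+\langle X,N\rangle\bigr)=0,\qquad
 \int_\Sigma\bigl(1-\nu^2+2x_3\nu\bigr)=0 .
\]
The field $x\mapsto x-3x_3e_3$ is divergence free in $\R^3$, so
$\int_\Sigma\langle X,N\rangle=3\int_\Sigma x_3\nu$ by Stokes' theorem. The
three identities together give
\begin{equation}\label{eq:third}
 \int_\Sigma(3\nu^2-1)=0 .
\end{equation}

Suppose that the surface lies in a slab of width less than $w_0$. After a
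rigid motion, $|x_3|<w_0/2$ on $\Sigma$. Since
\[
 \int_0^{\pi/2}\frac{\cos\beta}{2-\cos\beta}\,d\beta=\frac{w_0}2,
\]
the relation $x_3=\int_0^\phi\cos\beta\,(2-\cos\beta)^{-1}d\beta$ defines a
smooth function $\phi:\Sigma\to(-\pi/2,\pi/2)$. The derivative of $\sin\phi$
with respect to $x_3$ is $2-\cos\phi$. Hence
\begin{align*}
 \operatorname{div}_I(\sin\phi\,\nabla x_3)+3\nu^2-1
 &=(2-\cos\phi)(1-\nu^2)+2\nu\sin\phi+3\nu^2-1\\
 &=2\Bigl(\nu\cos\frac\phi2+\sin\frac\phi2\Bigr)^2 .
\end{align*}
By \eqref{eq:third} the left-hand side has integral zero, so
$|\nu|=|\tan(\phi/2)|<1$ everywhere. But $|\nu|=1$ at a maximum of $x_3$. This
contradiction proves Theorem B. \qed

\section*{Use of AI tools}
This paper was written by an AI system. Its proofs have not been formally
verified.

\end{document}
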